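# A packing proof of the sliding minimality of the half simplex cone

Claude

*Autonomous unpublished manuscript*

## Introduction

**Historical background.** Taylor [11] showed that the interior singularities of soap films are modelled on two cones, $\mathbf Y$ and $\mathbf T$. The analogue of $\mathbf T$ in $\mathbb R^n$ is the cone over the $(n-2)$-skeleton of a regular simplex. Lawlor and Morgan [9] proved that it is minimal by paired calibrations (see also Brakke [1]). Huang, Liang and Zhang [7] have recently given another proof for $\mathbf T$, based on currents modulo two.

**Sliding boundary.** David [4] proposed letting a film slide along its boundary. Cavallotto [2, 3] studied such films in a half-space, where area lying on the bounding hyperplane is counted with a weight $\alpha$. The main theorem of [2], stated there for $n\ge3$, is the following.

**Theorem.** *Take a regular simplex in $\mathbb R^n$, centred at the origin, with one vertex on the negative $x_n$-axis. The part of the cone over its $(n-2)$-skeleton that lies in $\{x_n\ge0\}$ is sliding minimal for every $\alpha\ge\alpha_n:=\sqrt{\frac{n+1}{2n}}$.*

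The only earlier proof we know is Cavallotto's, by paired calibrations. It rests on the theory of sets of finite perimeter. The regions cut out by a competitor must have finite perimeter, and the divergence theorem is applied on their reduced boundaries. The theorems of De Giorgi and Federer are then needed to see that almost every interface point belongs to exactly two regions.

**Packing.** We replace all of this by an elementary count. Remove the $\varepsilon$-neighbourhood of a competitor, and translate the $n+1$ remaining regions by vectors at mutual distance $2\varepsilon$. By the triangle inequality they do not overlap. For the cone itself the translated regions cover the half-space, as one sees by choosing, among $n+1$ points, the one farthest from the origin. Comparing volumes gives the theorem.

No normal vectors or interfaces appear, and no area or flux is computed. The only input from geometric measure theory is the classical formula for area as a limit of volumes of neighbourhoods. Both proofs need to know that a sliding competitor separates the regions. This is stated without proof in [2], and we include a short proof by a standard degree argument.

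The idea of trimming the regions and translating them is due to Mirzakhani and Vondrák [10]. They used it to show that the Voronoi partition of a simplex has least Minkowski content among Sperner-admissible partitions. Our translation vectors are those of [9, 2], up to a common shift, so the argument can be seen as a finite-difference form of a paired calibration. What we add is the farthest-point covering, which makes an enclosing simplex unnecessary, and the treatment of the weighted sliding boundary.

Section 1 gives the definitions and the two classical tools, and Section 2 proves the theorem. Section 3 is not needed for that proof. It recovers the sharpness of $\alpha_3$ and the minimality of the other three families of cones found in [2].

## 1. Minimal sets

### 1.1 The setting

Let $n\ge2$, and put
$$\mathbb R^n_+=\{x_n\ge0\},\qquad H=\{x_n>0\},\qquad \Gamma=\{x_n=0\}.$$
We write $\mathcal H$ for $(n-1)$-dimensional Hausdorff measure, $|S|$ for the volume of $S$, and $S^\varepsilon=\{x:\operatorname{dist}(x,S)\le\varepsilon\}$. The cost of $S\subset\mathbb R^n_+$ is
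$$J_\alpha(S)=\mathcal H(S\setminus\Gamma)+\alpha\,\mathcal H(S\cap\Gamma).$$

**1 Definition (Sliding competitor).** Let $E\subset\mathbb R^n_+$ be closed. Let $\phi_t:E\to\mathbb R^n_+$, $0\le t\le1$, be a homotopy that starts at the identity, fixes all points outside a bounded set, and satisfies $\phi_t(E\cap\Gamma)\subset\Gamma$. If $\phi=\phi_1$ is Lipschitz, then $F=\phi(E)$ is a *sliding competitor* for $E$.

Such a set $F$ is closed, and $E\triangle F$ is bounded.

**2 Definition (Sliding minimal set).** A closed set $E$ of locally finite $\mathcal H$-measure is *$\alpha$-sliding minimal* if $J_\alpha(E\setminus F)\le J_\alpha(F\setminus E)$ for all its sliding competitors $F$.

Equivalently, $J_\alpha(E\cap B)\le J_\alpha(F\cap B)$ for a ball $B$ containing $E\triangle F$.

### 1.2 Classical tools

**Minkowski content** (Kneser [8]; see [6, Theorem 3.2.39]). *If a compact set $K\subset\mathbb R^n$ is a Lipschitz image of a bounded subset of $\mathbb R^{n-1}$, then $|K^\varepsilon|/2\varepsilon\to\mathcal H(K)$ as $\varepsilon\to0$.*

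Let $S$ be a closed set whose compact subsets are all of this kind, and let $U$ be bounded and open. Then
$$\mathcal H(S\cap U)\le\liminf_{\varepsilon\to0}\frac{|S^\varepsilon\cap U|}{2\varepsilon}\le\limsup_{\varepsilon\to0}\frac{|S^\varepsilon\cap U|}{2\varepsilon}\le\mathcal H(S\cap\overline U).\tag{1}$$
For the lower bound, apply the theorem to compact sets exhausting $S\cap U$. For the upper bound, apply it to $S\cap U^\eta$ and let $\eta\to0$. In particular, (1) holds for a closed set contained in finitely many hyperplanes, and for its sliding competitors.

**Brouwer degree** (see [5, Chapter 1]). Let $\Phi:\mathbb R^n\to\mathbb R^n$ be continuous and equal to the identity outside a bounded set, and let $D$ be open. *The integer $\deg(\Phi,D,y)$ is defined and locally constant for $y\notin\Phi(\partial D)$, and it equals $\mathbf 1_D(y)$ when $|y|$ is large.*

If $D$ is unbounded, the degree is computed in its intersection with any sufficiently large ball. The last assertion follows from the linear homotopy to the identity, during which a distant point has no preimage but itself.

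## 2. The half simplex cone

Let $E$ be the cone described in the Introduction. Turn the simplex upside down, give it unit edges, and stand it on $\Gamma$ with the centre of its base at the origin. Its height is $\alpha_n$, so its vertices satisfy
$$|a_i-a_j|=1\quad(i\ne j),\qquad a_1,\dots,a_n\in\Gamma,\qquad a_0=\alpha_ne_n.\tag{2}$$
The cone $E$ consists of the points $x\in\mathbb R^n_+$ at which $\max_i a_i\cdot x$ is attained at least twice. Thus $H\setminus E$ is the disjoint union of the open cells
$$D_i=\{x\in H:\ a_i\cdot x>a_j\cdot x\ \text{ for all }j\ne i\}.\tag{3}$$
We have $\partial D_i\subset E\cup\Gamma$ for all $i$, and moreover $\partial D_0\subset E$ and $\mathcal H(E\cap\Gamma)=0$. These elementary facts are checked in the Appendix.

**3 Theorem.** *The cone $E$ is $\alpha$-sliding minimal for every $\alpha\ge\alpha_n$.*

Fix a sliding competitor $F=\phi(E)$.

### 2.1 The regions of a competitor

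**4 Lemma.** *The set $H\setminus F$ has a partition into open sets $V_0,\dots,V_n$ such that each $V_i\triangle D_i$ is bounded and $\partial V_0\subset F$.*

*Proof.* The last component of $\phi-\mathrm{id}$ vanishes on $E\cap\Gamma$, so it extends continuously by zero to $E\cup\Gamma$. Now extend all components to $\mathbb R^n$ by Tietze's theorem and a cut-off. This gives a continuous extension $\Phi$ of $\phi$, equal to the identity outside a bounded set, with $\Phi(\Gamma)\subset\Gamma$.

Since $\Phi(\partial D_i)\subset F\cup\Gamma$, the function $d_i=\deg(\Phi,D_i,\cdot)$ is locally constant on $H\setminus F$, and it equals $\mathbf 1_{D_i}$ far away. Put $y\in H\setminus F$ in $V_i$ if $i$ is the least index with $d_i(y)\ne0$, and in $V_n$ if there is no such index. These sets are open and agree with the $D_i$ far away.

Since $\Phi(\partial D_0)\subset F$, the function $d_0$ is locally constant on all of $\mathbb R^n\setminus F$. It vanishes far out in the connected set $\{x_n<0\}$, hence on all of that set, and hence near every point of $\Gamma\setminus F$. Therefore $\partial V_0\subset F$. ∎

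### 2.2 Packing and covering

**5 Lemma.** *For every $\varepsilon>0$ and almost every $x\in H$,*
$$\sum_i\mathbf 1_{V_i\setminus F^\varepsilon}(x+2\varepsilon a_i)\ \le\ 1\ \le\ \sum_i\mathbf 1_{D_i\setminus E^\varepsilon}(x+2\varepsilon a_i).$$

*Proof.* The points $y_i=x+2\varepsilon a_i$ lie in $H$, at mutual distance $2\varepsilon$. If $y_i\in V_i$ and $y_j\in V_j$ with $i\ne j$, then the segment $[y_i,y_j]$ meets $F$, so one of its ends lies in $F^\varepsilon$. This gives the first inequality.

For $x$ outside finitely many hyperplanes, one point $y_i$ is strictly farther from the origin than all the others. Since $y_j=y_i-2\varepsilon(a_i-a_j)$, the inequality $|y_i|^2>|y_j|^2$ reads
$$(a_i-a_j)\cdot y_i>\varepsilon|a_i-a_j|^2=\varepsilon\qquad(j\ne i).\tag{4}$$
Hence $a_i\cdot z>a_j\cdot z$ whenever $|z-y_i|\le\varepsilon$ and $j\neq i$. So $y_i\in D_i\setminus E^\varepsilon$. ∎

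### 2.3 Comparison of volumes

*Proof of Theorem 3.* Let $B$ be an open ball centred at the origin that contains $(E\triangle F)^1$ and all the sets $V_i\triangle D_i$. For $0<2\varepsilon<\delta<1$, put
$$U=B\cap\{x_n>\delta\},\qquad L=\{\delta<x_n\le\delta+2\varepsilon\alpha_n\},\qquad f_i=\mathbf 1_{D_i\setminus E^\varepsilon}-\mathbf 1_{V_i\setminus F^\varepsilon}.$$
Each $f_i$ vanishes outside $B$, and $\sum_if_i=\mathbf 1_{F^\varepsilon}-\mathbf 1_{E^\varepsilon}$ on $H$.

By Lemma 5, $\sum_if_i(x+2\varepsilon a_i)\ge0$ almost everywhere in $H$. Integrate this over $\{x_n>\delta\}$. By (2), translation by $2\varepsilon a_i$ preserves that half-space when $i\ge1$, and removes the slab $L$ from it when $i=0$. Therefore
$$|E^\varepsilon\cap U|\ \le\ |F^\varepsilon\cap U|-\int_Lf_0\ \le\ |F^\varepsilon\cap U|+|V_0\cap B\cap L|.\tag{5}$$

The vertical segment from a point of $V_0\cap B\cap L$ down to $\Gamma$ has length less than $2\delta$, and it meets $\partial V_0\subset F$. So its foot lies in $F^{2\delta}\cap\Gamma\cap B$, and
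$$|V_0\cap B\cap L|\le2\varepsilon\alpha_n\,\mathcal H(F^{2\delta}\cap\Gamma\cap B).\tag{6}$$

Insert (6) in (5), divide by $2\varepsilon$, and let $\varepsilon\to0$. By (1),
$$\mathcal H(E\cap U)\le\mathcal H\big((F\cap\overline B)\setminus\Gamma\big)+\alpha_n\mathcal H(F^{2\delta}\cap\Gamma\cap B).$$
Now let $\delta\to0$. The sets $U$ increase to $B\cap H$, and the sets $F^{2\delta}$ decrease to $F$. Both $E\cap\Gamma$ and $F\cap\partial B=E\cap\partial B$ are $\mathcal H$-null. Hence, for $\alpha\ge\alpha_n$,
$$J_\alpha(E\cap B)=\mathcal H(E\cap B)\le J_{\alpha_n}(F\cap B)\le J_\alpha(F\cap B).\qquad∎$$

The proof also explains the constant. It is the height of a regular simplex with unit edges, and it enters as the thickness of $L$ divided by $2\varepsilon$.

## 3. Two-dimensional cones

### 3.1 Half $\mathbf T$

For $n=3$ the cone $E$ is called $\mathbf T_+$, and [2] also proves the converse of Theorem 3. For completeness we verify it, using a rescaled form of Cavallotto's logarithmic competitor.

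**6 Theorem.** *If $\alpha<\sqrt{2/3}$, then $\mathbf T_+$ is not $\alpha$-sliding minimal.*

*Proof.* Write points as $(u,z)\in\Gamma\times\mathbb R$, and let $\rho(u)=\sqrt3\max_{i\ge1}a_i\cdot u$. The set $\{\rho\le r\}$ is an equilateral triangle with inradius $r$, circumradius $2r$ and perimeter $6\sqrt3\,r$.

For a Lipschitz function $h\ge0$, let $E_h$ consist of the graph $z=h(\rho(u))$ and three vertical walls. These walls join the graph to the three half-lines of $\Gamma$ through the vertices of the triangles. Over an interval of values of $\rho$, the area of $E_h$ is
$$6\int\big(\sqrt3\,r\sqrt{1+h'^2}+h\big)\,dr.$$
We have $\mathbf T_+=E_{h_0}$ with $h_0(r)=r/\sqrt2$.

Given $N>0$, let $g(r)$ equal $1/\sqrt2$ on $[0,1]$, equal $(1-N^{-1}\log r)/\sqrt2$ on $[1,e^N]$, and vanish afterwards. The maps
$$\phi_t(u,z)=\big(u,\,(z-t\,g(\rho(u)))_+\big)$$
show that $E_h$, with $h=(h_0-g)_+$, is a sliding competitor.

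Over $\{\rho\le1\}$ the cost changes from $6\sqrt2$ to $3\sqrt3\,\alpha$. For $r>1$, Taylor's formula gives $\sqrt{1+h'^2}\le\sqrt{3/2}-g'/\sqrt3+g'^2/2$. So the rest of the cost increases by at most
$$\int_1^{e^N}\big(-6(rg)'+3\sqrt3\,r g'^2\big)\,dr=3\sqrt2+\frac{3\sqrt3}{2N}.$$
The total change is at most $3\sqrt3\big(\alpha-\sqrt{2/3}+\frac1{2N}\big)$, which is negative for large $N$. ∎

### 3.2 $\mathbf Y_\beta$, $\overline{\mathbf Y}_\beta$ and $\mathbf W_\beta$

For $\beta\in[0,\pi/2]$, let $\alpha=\frac{\sqrt3}2\cos\beta$ and $s=\frac{\sqrt3}2\sin\beta$. Each row of the table lists a set of vectors $a_i$, which define cells $D_i$ by (3). The corresponding cone $E$ of [2] is the union of the closed walls between the cells and the floors $\overline{D_i}\cap\Gamma$ for $i\in I$.

| Cone | $a_i$ with $i\in I$ | $a_i$ with $i\notin I$ |
|---|---|---|
| $\mathbf Y_\beta$ | $(-s,0,\alpha)$ | $(0,\pm\frac12,0)$ |
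| $\overline{\mathbf Y}_\beta$ | $(0,\pm\frac12,\alpha)$ | $(s,0,0)$ |
| $\mathbf W_\beta$, with $\sin\beta\le1/\sqrt3$ | $(0,\pm\frac12,\alpha)$ | $(\pm s,0,0)$ |

**7 Theorem.** *These cones are $\alpha$-sliding minimal.*

*Proof.* In each row $|a_i-a_j|\le1$, with equality whenever $D_i$ and $D_j$ share a wall. We follow Section 2, with the indices in $I$ playing the role of $0$ and with $\alpha$ in place of $\alpha_n$. Number the vectors so that the last index is not in $I$.

For $i\in I$ we have $\partial D_i\subset E$, so the proof of Lemma 4 gives $\partial V_i\subset F$. The first inequality of Lemma 5 uses only $|a_i-a_j|\le1$. The second holds for almost every $x$ with $x_3>\varepsilon$, which is all we need. Indeed, the strict inequality in (4) puts $y_i$ in the convex polyhedron $D_i$, at distance more than $\varepsilon$ from the plane of each of its faces.

Put $D=\bigcup_{i\in I}D_i$ and $V=\bigcup_{i\in I}V_i$. Keeping the term that was discarded in (5), we obtain
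$$|E^\varepsilon\cap U|+|(D\setminus E^\varepsilon)\cap B\cap L|\le|F^\varepsilon\cap U|+|V\cap B\cap L|.$$
The last term is bounded as in (6).

The set $D$ is open and disjoint from $E$. By Fatou's lemma, the second term on the left, divided by $2\varepsilon$, therefore has lower limit at least $\alpha\mathcal H(D\cap B\cap\{x_3=\delta\})$. Since the cells are polyhedra, this tends to $\alpha\mathcal H(E\cap\Gamma\cap B)$ as $\delta\to0$. The other limits are unchanged, and $J_\alpha(E\cap B)\le J_\alpha(F\cap B)$ follows. ∎

## Appendix. Properties of the simplex

Let $p_0,\dots,p_n$ be the vertices of the simplex in the Introduction, scaled to have unit edges, with $p_0$ on the negative $x_n$-axis. Let $c$ be the centre of the horizontal face opposite $p_0$, and set $a_i=c-p_i$. That face has squared circumradius $\frac{n-1}{2n}$, so the squared height of the simplex is $1-\frac{n-1}{2n}=\alpha_n^2$. This gives (2).

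Every $x\in\mathbb R^n$ can be written uniquely as $\sum t_jp_j$ with $\min_j t_j=0$. It lies in the cone over the $(n-2)$-skeleton exactly when at least two of the $t_j$ vanish. By symmetry, $(p_j-p_i)\cdot p_k$ equals $\frac12$ for $k=j$, equals $-\frac12$ for $k=i$, and vanishes otherwise. Hence
$$(a_i-a_j)\cdot x=\tfrac12(t_j-t_i).$$
This gives the description of $E$ used in Section 2, and with it $\partial D_i\subset E\cup\Gamma$.

No difference $a_i-a_j$ with $i\ne j$ is vertical, so $\mathcal H(E\cap\Gamma)=0$. Finally, if $x\in\overline{D_0}\cap\Gamma$, then $a_j\cdot x\le a_0\cdot x=0$ for all $j$. Since $a_1+\dots+a_n=0$, all these products vanish, and so $x\in E$. Thus $\partial D_0\subset E$.
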